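# Engineering Arbitrary Photonic Floquet Hamiltonians with a Single Patterned Mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Hamiltonians can govern the transverse motion of light in a planar Fabry-Pérot resonator when one mirror carries a shallow, static relief. Starting from Maxwell's equations between perfect conductors, we derive an effective Hamiltonian that includes virtual transitions between Floquet manifolds, bound its error, and solve the inverse problem. Time-reversal symmetry is the only constraint. Every self-adjoint operator with this symmetry, however nonlocal or polarization dependent, can be realized to any accuracy, and one relief prescribes the Hamiltonians of all longitudinal manifolds independently. For light of one circular polarization there is no constraint at all, so two mirrors suffice for arbitrary gauge fields and spatial metrics.

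---

Multimode resonators have become a platform for quantum matter made of light. Sommer and Simon [1] showed that the round trip of a resonator acts as a periodic drive, whose Floquet Hamiltonian describes a massive, trapped particle in a magnetic field. Photonic Landau levels [2] and Laughlin states [3] followed, as did proposals for unusual dispersion relations [4] and quantitative theories of aberrations and nonparaxial corrections [5,6].

In this approach a richer Hamiltonian requires a more complicated resonator. In Ref. [1] a magnetic field takes at least three mirrors, and curvature takes aberrations in two planes. A weak plate adds only a function of two commuting phase-space coordinates. Spanning all polynomials of degree $d$ therefore takes at least $(d+2)(d+3)/6$ such planes. Løw, Pereira, Peters and Wold [7] proved that this count, rounded up, is attained except at $d=4$. Schemes for arbitrary phase-space Hamiltonians [8] use a potential that varies throughout the drive period, the analog of a continuum of plates.

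Here we show that one patterned surface is enough, for polynomial and non-polynomial Hamiltonians alike. It also controls polarization, and it controls each longitudinal manifold separately. We obtain this by dropping the assumption of Ref. [1] that a perturbation acts only within a Floquet manifold. A grating couples the light to tilted waves of a lower manifold, further gratings route those waves across the mirror, and the light returns elsewhere with a different polarization. We make neither a paraxial nor a thin-lens approximation.

Several ingredients have precedents. Gratings on cavity mirrors are known to modify diffraction [9]. Grating couplers combined with Bragg reflection underlie second-order distributed-feedback lasers [10] and nonlocal metasurfaces [11], for which universal mode maps have been proposed as a goal [12]. Eliminating auxiliary degrees of freedom to obtain a prescribed coupling is the idea behind perturbation gadgets [13] and realizability theorems for composites and networks [14,15]. What is new here is the construction with a single shallow relief, and the proof that it reaches every Hamiltonian that symmetry allows.

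We state the result in **Section I** and reduce Maxwell's equations to a condition on the patterned mirror in **Section II**. In **Section III** we compute the Hamiltonian produced by a set of gratings. We invert this calculation for one manifold in **Section IV** and for all manifolds in **Section V**. **Section VI** gives examples.

## I. Floquet Manifolds of a Planar Resonator

We set the speed of light to $1$ and the mirror spacing to $\pi$. The resonator is

$$\Omega=\{(x,z):x\in\mathbb R^2,\ 0<z<\pi+h(x)\},$$

where the relief $h$ is smooth and compactly supported. Both mirrors are perfect conductors. Let $A=\operatorname{curl}\operatorname{curl}$ be the nonnegative self-adjoint operator defined by the form $\|\operatorname{curl}E\|^2$ on fields with vanishing tangential trace. Positive-frequency fields evolve under $e^{-it\sqrt A}$.

For $h=0$, a mode of transverse wavevector $Q$ has frequency $\sqrt{k^2+|Q|^2}$. The longitudinal index $k$ labels the Floquet manifolds of Ref. [1]. Each manifold $k\ge1$ has two polarizations, while $k=0$ is the TEM wave, polarized along $z$.

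A beam of width $1/\delta$ is described by an envelope $\psi\in\mathcal H=L^2(\mathbb R^2;\mathbb C^2)$, with position $X=\delta x$ and momentum $p=-i\nabla_X$. Its field in manifold $k$, and the exact evolution on the diffraction time scale, are

$$J_k\psi=\delta\sqrt{2/\pi}\,\sin(kz)\,\big(\psi(\delta x),0\big),\qquad U_k(t)=e^{-i(\sqrt A-k)t/\delta^2}.\tag{1.1}$$

Note that $\|J_k\psi\|=(1+O(\|h\|_\infty))\|\psi\|$.

Consider a sequence of resonators and beam widths with $\|h\|_\infty\to0$ and $\delta\to0$. We say that it *realizes* a self-adjoint operator $H$ in manifold $k$ if, for every $\psi\in\mathcal H$ and $T>0$,

$$\sup_{|t|\le T}\big\|U_k(t)J_k\psi-J_ke^{-iHt}\psi\big\|\to0.\tag{1.2}$$

This compares full fields, so light scattered out of the desired state counts as error.

Time reversal is complex conjugation. We write $\bar H\psi=\overline{H\bar\psi}$ and call $H$ *real* if $\bar H=H$. Since $A$ and $J_k$ are real, $\overline{U_k(t)J_k\psi}=U_k(-t)J_k\bar\psi$. Equation (1.2) then gives $e^{i\bar Ht}=e^{iHt}$, so every realized Hamiltonian is real. Our main result is the converse.

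Let $\mathcal S$ denote the scalar or vector functions whose Fourier transforms are smooth and compactly supported. A function has *bandwidth* $B$ if that support lies in $|p|\le B$.

**Theorem.**

*(a) Let $\mathcal V\subset\mathcal H$ be a finite-dimensional space of envelopes in $\mathcal S$, closed under conjugation. Let $F_1,\dots,F_n$ be real self-adjoint operators on $\mathcal V$, and let $\epsilon>0$. There are a finite superposition of gratings of the form (3.1), with depth $O(\delta)$, and a constant $C_0$ such that*

$$\big\|U_k(t)J_k\psi-J_ke^{-iF_kt}\psi\big\|\le\epsilon|t|+C_0\,\delta^{1/2}(1+|t|)\tag{1.3}$$

*for all sufficiently small $\delta$, all $1\le k\le n$, all unit vectors $\psi\in\mathcal V$ and all $t$.*

*(b) Let $H_1,H_2,\dots$ be self-adjoint operators on $\mathcal H$, not necessarily bounded or semibounded. A single sequence of resonators realizing $H_k$ in manifold $k$ for every $k\ge1$ exists if and only if every $H_k$ is real. The reliefs can be chosen so that they, and each of their derivatives, tend to zero uniformly.*

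## II. Exact Treatment of the Mirror Boundary

Fix $k\ge1$ and define

$$\beta(Q)^2=k^2-|Q|^2,\qquad N(Q)=1-QQ^{\mathsf T}/k^2.$$

Given a $\mathbb C^2$-valued amplitude $a(x)$ in $\mathcal S$, read $Q$ as $-i\nabla_x$ and put

$$E_\parallel=\frac{\sin\beta z}{\beta}\,Na,\qquad E_z=\frac{\cos\beta z}{k^2}\,\nabla\cdot a.\tag{2.1}$$

The symbols are entire in $Q$. This field is divergence free and solves the Helmholtz equation, so $\operatorname{curl}\operatorname{curl}E=k^2E$. It satisfies the boundary condition at $z=0$. Its failure to do so on the patterned mirror is the *mismatch*

$$b=\big[E_\parallel+E_z\nabla h\big]_{z=\pi+h}.$$

Through first order in $h$, the mismatch is

$$\mathcal Ba=Sa+hCa+k^{-2}\,\nabla\big(h\,\nabla\cdot Ca\big),\qquad S=\frac{\sin\pi\beta}{\beta}N,\quad C=\cos\pi\beta.\tag{2.2}$$

Thus a component $e^{i(Q'-Q)\cdot x}$ of the relief scatters the wavevector $Q$ to $Q'$ with the matrix $M(Q',Q)C(Q)$, where

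$$M(Q',Q)=1-Q'Q^{\mathsf T}/k^2.\tag{2.3}$$

In particular, $M=1$ if either argument vanishes.

The real symmetric matrix $S(Q)$ is singular exactly when $|Q|^2=k^2-m^2$ for some $m\in\{0,\dots,k\}$. We call such wavevectors *resonant*. They form the origin, where the beam lives, and one ring for each lower manifold. Near the origin,

$$S(\delta p)=-\delta^2C(0)\frac{\pi p^2}{2k^2}+O(\delta^4).\tag{2.4}$$

On a ring, write $Q=qe$ with $|e|=1$, and let $P$ project onto $\ker S(Q)$. There $C(Q)=\pm1$, and

$$PS(Q+\delta p)P=-\delta\,C(Q)\,(e\cdot p)\,V+O(\delta^2),\tag{2.5}$$

with

$$\begin{aligned}
P&=ee^{\mathsf T}, & V&=(2\pi/k)P && (m=0),\\
P&=1, & V&=(\pi q/m^2)\,N(Q) && (1\le m<k).
\end{aligned}\tag{2.6}$$

In both cases $V$ is positive definite on the range of $P$.

## III. The Hamiltonian of a Patterned Mirror

### A. Grating networks

A *network* of wavenumber $q\in\{1,2,\dots\}$ is a finite set of *channels* $j$. Each channel has a wavevector $Q_j=qe_j$, with $|e_j|=1$, and a scalar envelope $v_j\in\mathcal S$. The channels are coupled by a constant Hermitian matrix $W$ with zero diagonal.

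We superpose finitely many networks, with $W_{jl}=0$ between different networks, to form the relief

$$h(x)=\theta(\delta^2x)\Big[\delta\sum_{j\ne l}W_{jl}e^{i(Q_j-Q_l)\cdot x}+\delta^{3/2}\sum_j\big(v_j(\delta x)e^{iQ_j\cdot x}+\text{c.c.}\big)+\delta^2v_0(\delta x)\Big].\tag{3.1}$$

Here $\theta$ is a smooth real cutoff equal to $1$ near the origin, and $v_0\in\mathcal S$ is real. The first term scatters channels into one another, and the second couples them to the beam. The third is an ordinary weak lens.

We require the directions to be generic in the following sense.

**(G)** If at least two of the integers $\nu_j$ are nonzero, then $|\sum_j\nu_jQ_j|^2$ is not an integer.

Such a combination is nonresonant in every manifold. Condition (G) can be maintained as channels are added one at a time. Indeed, for $\nu\ne0$ and a fixed vector $R\ne0$, the number $|\nu qe+R|^2$ is an integer for only finitely many $e$. Each new direction therefore has to avoid only a countable set.

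A network is *active* in manifold $k$ if $k^2-q^2$ is a perfect square, zero included. For an active network we use (2.6) to define the Hermitian matrix

$$\Lambda_{jl}(p)=\delta_{jl}\,(e_j\cdot p)V_j-W_{jl}\,P_jM(Q_j,Q_l)P_l\tag{3.2}$$

on $\bigoplus_j\operatorname{ran}P_j$, and the coupling $(v\psi)_j=v_jP_j\psi$.

The network is *admissible* for bandwidth $B$ if $\Lambda(p)$ is invertible for $|p|\le B+B'$, where $B'$ is a common bandwidth of its envelopes. Inactive networks count as admissible. On envelopes of bandwidth $B$, we then define

$$\begin{gathered}
\Delta_k=K_k+\bar K_k+Y_k,\qquad K_k=-\frac k\pi\,v^\dagger\Lambda(p)^{-1}v,\\
Y_k=\frac k\pi\sum_{j\ne l}|W_{jl}|^2\,(CS^{-1})(Q_j-Q_l),
\end{gathered}\tag{3.3}$$

with $K_k=0$ for an inactive network. The operator $\Delta_k$ is real and symmetric, and it maps envelopes in $\mathcal S$ of bandwidth $B$ into $\mathcal S$. The effective Hamiltonian is

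$$H_k^{\rm eff}=\frac{p^2}{2k}-\frac k\pi v_0(X)+\sum_{\rm networks}\Delta_k.\tag{3.4}$$

Its first two terms are the near-planar kinetic energy and the lens potential of Ref. [1].

**Proposition 1.** *Assume (G), and suppose every network is admissible in manifold $k$ for bandwidth $B$. For every $\psi\in\mathcal S$ of bandwidth $B$ there is a field $\Psi$ in the domain of $A$ such that, as $\delta\to0$,*

$$\|\Psi-J_k\psi\|=O(\delta^{1/2}),\qquad\big\|(A-k^2)\Psi-2k\delta^2J_kH_k^{\rm eff}\psi\big\|=O(\delta^{5/2}).\tag{3.5}$$

We prove this in the next two subsections.

### B. Expansion of the mismatch

For a function $u(x)$, we write $u=O(\delta^\gamma)$ if $\delta\|u\|_{H^s}\le c_s\delta^\gamma$ for every Sobolev index $s$. A wave packet $f(\delta x)e^{iQ\cdot x}$ with $f\in\mathcal S$ is then $O(1)$, and we call $Q$ its *carrier*. A smooth Fourier multiplier $\sigma$ acts on its envelope as $\sigma(Q+\delta p)$. Because $f$ has finite bandwidth, this can be Taylor expanded in $\delta$ with the usual remainder bounds.

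Our envelopes decay faster than any power. Omitting $\theta$ from (3.1) therefore changes $\mathcal Ba$ by less than any power of $\delta$, and we omit it.

Take $a=\sum_{s=0}^4\delta^{s/2}a_s$, where each $a_s$ is a finite sum of wave packets. We begin with

$$a_0=\frac{\psi}{C(0)},\qquad a_1=\sum_{j\ \rm active}\frac{\chi_je^{iQ_j\cdot x}+\chi_j'e^{-iQ_j\cdot x}}{C(Q_j)},$$

where $\chi_j$ and $\chi_j'$ take values in $\operatorname{ran}P_j$. The terms of $\mathcal Ba$ of orders $1$ and $\delta^{1/2}$ then vanish.

At order $\delta^{s/2}$, the unknown $a_s$ enters each carrier $Q$ only through multiplication by $S(Q)$. We can therefore choose it to cancel everything except the components in $\ker S(Q)$ at resonant carriers. It remains to compute those components.

*Order $\delta$.* By (2.4), the only terms to cancel come from $W$ acting on $a_0$. Their carriers $Q_j-Q_l$ are nonresonant. We give $a_2$ the envelopes $-W_{jl}S(Q_j-Q_l)^{-1}\psi$.

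*Order $\delta^{3/2}$.* The carriers are $\pm Q_j$ and $\pm Q_i+Q_j-Q_l$. Their integer coefficients sum to $\pm1$. By (G), they are resonant only when they reduce to $\pm Q_j$ for an active channel. By (2.3) and (2.5), the kernel component at $Q_j$ is

$$-(e_j\cdot p)V_j\chi_j+\sum_lW_{jl}P_jM(Q_j,Q_l)\chi_l+v_jP_j\psi.$$

It vanishes for $\chi=\Lambda^{-1}v\psi$, which lies in $\mathcal S$ by admissibility. At $-Q_j$ every operator is replaced by its conjugate, so we take $\chi'=\bar\Lambda^{-1}\bar v\psi$.

*Order $\delta^2$.* The carriers are $0$, the differences $Q_j-Q_l$, sums of two such differences, and $\pm Q_j\pm Q_l$ with $l$ active. By (G), the only possible resonances are $0$ and $\pm2Q_l$ with $l$ active.

The second possibility never occurs. It would require integers $m,m'$ with

$$k^2-q^2=m^2,\qquad k^2-4q^2=m'^2.$$

Then $(s,y)=(k^2/q^2,\,kmm'/q^3)$ would be a rational point of $y^2=s(s-1)(s-4)$. With $s=u+2$ this is the elliptic curve 48A1, $y^2=u^3+u^2-4u-4$, which has rank zero and four torsion points [16]. Its only affine rational points are therefore the three with $y=0$, so $mm'=0$. But $m=0$ gives $m'^2<0$, and $m'=0$ gives $m^2=3q^2$. Both are impossible.

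Only the zero carrier survives, with envelope

$$-\frac{\pi p^2}{2k^2}\psi+v_0\psi+\sum_{j\ \rm active}(\bar v_j\chi_j+v_j\chi_j')-\sum_{j\ne l}|W_{jl}|^2(CS^{-1})(Q_j-Q_l)\,\psi=-\frac\pi kH_k^{\rm eff}\psi.$$

All other terms of $\mathcal Ba$ are $O(\delta^{5/2})$.

We must also bound the terms dropped in (2.2). The relief and each of its derivatives are uniformly $O(\delta)$. All derivatives of $E$ are $O(1)$ for $0\le z\le2\pi$. Taylor's formula in $z$, with Sobolev embedding in $z$ for the remainder, gives

$$b-\mathcal Ba=\Big[\tfrac12h^2\partial_z^2E_\parallel+h\nabla h\,\partial_zE_z\Big]_{z=\pi}+O(\delta^3).$$

Both derivatives contain the multiplier $\beta\sin\pi\beta$, which vanishes at $Q=0$. Since $a-a_0=O(\delta^{1/2})$, the bracket is $O(\delta^{5/2})$. Hence

$$b=-\frac\pi k\,\delta^2\,(H_k^{\rm eff}\psi)(\delta x)+O(\delta^{5/2}).\tag{3.6}$$

### C. Restoring the boundary condition

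Let $\zeta(z)=(-1)^kz\cos(kz)/\pi$, so that $\zeta(0)=0$ and $\zeta(\pi)=1$. Define

$$\tilde b=\frac{b}{\zeta(\pi+h)},\qquad\tilde E=E-\zeta(z)\,(\tilde b,0).$$

The field $\tilde E$ has square-integrable derivatives of all orders and satisfies both boundary conditions exactly. It thus lies in the domain of $A$.

The function $\tilde b$ also satisfies (3.6), so its first and second derivatives are $O(\delta^{5/2})$. Using $\zeta''+k^2\zeta=-(-1)^k(2k/\pi)\sin kz$, we find

$$(A-k^2)\tilde E=2(-1)^k\delta^2\sin(kz)\,\big((H_k^{\rm eff}\psi)(\delta x),0\big)+O(\delta^{5/2}).$$

By (2.1), $\tilde E=(-1)^kk^{-1}\sin(kz)\,(\psi(\delta x),0)+O(\delta^{1/2})$. Thus $\Psi=(-1)^kk\delta\sqrt{2/\pi}\,\tilde E$ satisfies (3.5). ∎

## IV. Synthesizing a General Hamiltonian in One Manifold

A network of wavenumber $q$ is inactive in manifolds $k<q$. In manifold $q$ its channels are TEM waves. We now show that it can add an arbitrary real finite-rank term there while hardly affecting the lower manifolds.

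**Proposition 2.** *Let $q\le n$, $B>0$ and $\epsilon>0$. Let $F$ be a real self-adjoint operator on $\mathcal H$ of finite rank, with range in $\mathcal S$. To any networks satisfying (G) one can add a network of wavenumber $q$, preserving (G), that is admissible for bandwidth $B$ in every manifold $k\le n$ and satisfies*

$$\|\Delta_q-F\|\le\epsilon,\qquad\|\Delta_k\|\le\epsilon\quad(k<q).\tag{4.1}$$

*The norms are taken on envelopes of bandwidth $B$.*

We first use three fixed axes, and impose (G) at the end.

### A. An exactly solvable network

For $k=q$, identify $\operatorname{ran}P_j$ with $\mathbb C$ through the vector $e_j$. Equations (3.2) and (3.3) become

$$K_q=-\frac{q^2}{2\pi^2}\,v^\dagger\mathcal D^{-1}v,\qquad\mathcal D=\operatorname{diag}(e_j\cdot p)+\Gamma,\qquad\Gamma_{jl}=\frac q{2\pi}(1-e_j\cdot e_l)W_{jl},\tag{4.2}$$

with $(v\psi)_j=v_j\,e_j\cdot\psi$. Any Hermitian $\Gamma$ is available, provided it vanishes between channels with equal directions.

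Arrange the channels in pairs $r$ with opposite directions $\pm\hat n_r$, and write $\partial_r=\hat n_r\cdot\nabla_X$. Within each pair choose

$$\mathcal D_r=(\hat n_r\cdot p)\sigma_z-\mu_r\sigma_y,\qquad\mu_r\in\mathbb R\setminus\{0\}.$$

The second term is a Bragg grating. It opens a gap that stops the channel from carrying light away. In the standing-wave basis $f_r=(1,1)/\sqrt2$, $g_r=i(1,-1)/\sqrt2$, we have

$$\mathcal D_rg_r=(\mu_r+\partial_r)f_r,\qquad\mathcal D_rf_r=(\mu_r-\partial_r)g_r.$$

We couple the beam only to the waves $f_r$. To do so, give the two channels of pair $r$ the envelopes $\pm\pi\phi_r/(\sqrt2\,q)$, with $\phi_r\in\mathcal S$ real. Then $(v\psi)_r=(\pi/q)\,\phi_r(\hat n_r\cdot\psi)f_r$.

We couple different pairs only through the waves $g_r$, by adding $\sum w_{rr'}g_rg_{r'}^\dagger$ to $\Gamma$. Here $w$ is real and symmetric, and it vanishes between pairs on the same axis.

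Writing $\mathcal D^{-1}v\psi=(\pi/q)\sum_r(\xi_rf_r+\eta_rg_r)$ gives the triangular system

$$(\mu_r+\partial_r)\eta_r=\phi_r\,\hat n_r\cdot\psi,\qquad(\mu_r-\partial_r)\xi_r=-\sum_{r'}w_{rr'}\eta_{r'}.$$

Since $K_q\psi=-\frac12\sum_r\hat n_r\phi_r\xi_r$, we obtain the exact formula

$$K_q+\bar K_q=\sum_{r,r'}w_{rr'}T_r^\dagger T_{r'},\qquad T_r=(\mu_r+\partial_r)^{-1}\phi_r\,\hat n_r^{\mathsf T}.\tag{4.3}$$

A photon leaves the beam along one axis, turns once, and returns along another.

### B. Matching the matrix elements

Take three axes $\hat n_1,\hat n_2,\hat n_3$ at angles $0^\circ$, $72^\circ$ and $144^\circ$. Each is a linear combination of the other two. The matrices $\hat n_i\hat n_{i'}^{\mathsf T}$ with $i\ne i'$ therefore span all real $2\times2$ matrices.

Choose finitely many real scalar functions $u_\alpha\in\mathcal S$ spanning the components of the range of $F$. Its kernel can then be written

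$$F(X,X')=\sum_{\alpha,\alpha'}\sum_{i\ne i'}\gamma_{\alpha i,\alpha'i'}\,u_\alpha(X)u_{\alpha'}(X')\,\hat n_i\hat n_{i'}^{\mathsf T}\tag{4.4}$$

with real $\gamma$. Because $F$ is self-adjoint, we may take $\gamma$ symmetric.

Use one pair for each triple $r=(\alpha,i,\sigma)$, where $\sigma=\pm1$. For parameters $\mu,\rho>0$, set

$$\hat n_r=\hat n_i,\qquad\mu_r=\sigma\mu,\qquad\phi_r=\sigma u_\alpha/\rho,\qquad w_{rr'}=\rho^2\,|\hat n_i\times\hat n_{i'}|\,\gamma_{\alpha i,\alpha'i'},\tag{4.5}$$

with $w_{rr'}=0$ for $i=i'$. The parameter $\rho$ cancels in (4.3). The sum over $\sigma$ produces the operator

$$L_i=(\mu+\partial_i)^{-1}+(\mu-\partial_i)^{-1},\qquad(L_iu)(X)=\int e^{-\mu|s|}\,u(X-s\hat n_i)\,ds.$$

For $i\ne i'$, write $X-X'=s\hat n_i+s'\hat n_{i'}$. The kernel of $L_iL_{i'}$ is then $e^{-\mu(|s|+|s'|)}/|\hat n_i\times\hat n_{i'}|$. Hence the kernel of (4.3) is (4.4) with each term multiplied by $e^{-\mu(|s|+|s'|)}$.

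This factor differs from $1$ by at most a constant times $\mu|X-X'|$, and the $u_\alpha$ decay rapidly. Estimating the Hilbert-Schmidt norm gives

$$\|K_q+\bar K_q-F\|=O(\mu),\tag{4.6}$$

independently of $\rho$. The design uses twelve channels per function $u_\alpha$. The matrix elements of $F$ enter linearly, as the amplitudes of uniform gratings.

### C. Controlling the other manifolds

*Manifolds $k\le q$.* The Bragg gratings have amplitude $O(\mu)$ and wavenumber $2q>k$. The gratings between pairs have amplitude $O(\rho^2)$ and squared wavenumbers $2q^2(1\pm\hat n_i\cdot\hat n_{i'})$, which are irrational. All of these wavevectors are nonresonant and independent of $\mu$ and $\rho$. Thus

$$Y_k=O(\mu^2+\rho^4)\qquad(k\le q).\tag{4.7}$$

For $k<q$ the network is inactive, so $\Delta_k=Y_k$.

*Admissibility.* Let $k\le n$ be any manifold in which the network is active. Without the couplings between pairs, $\Lambda$ is a direct sum of blocks

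$$\begin{pmatrix}sV&-W_0M_0\\-\bar W_0M_0&-sV\end{pmatrix},\qquad s=\hat n_r\cdot p,\quad|W_0|=\frac{\pi\mu}q.$$

Here $M_0=P(1+q^2\hat n_r\hat n_r^{\mathsf T}/k^2)P$ is positive definite on $\operatorname{ran}P$. Multiply the block on both sides by $V^{-1/2}$. The square of the resulting matrix is block diagonal, with blocks

$$s^2+|W_0|^2\,(V^{-1/2}M_0V^{-1/2})^2.$$

The inverse is therefore $O(1/\mu)$, uniformly in $p$. The couplings between pairs are $O(\rho^2)$ and independent of $p$. For fixed $\mu$ and small $\rho$, the full matrix $\Lambda(p)$ is thus invertible for every $p$.

*Order of choices.* First choose $\mu$ and then $\rho$ so small that (4.6) and (4.7) give (4.1) with $\epsilon/2$, and the network is admissible for all $k\le n$. Then hold $W$ and the envelopes fixed, and rotate each channel direction slightly so that (G) holds.

The matrices $\Lambda(p)$ depend continuously on the directions, uniformly on the compact disc $|p|\le B+B'$. Small rotations therefore preserve admissibility. They also change $K_q$ on envelopes of bandwidth $B$, and $Y_k$ for $k\le q$, by as little as we like. This proves Proposition 2. ∎

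## V. Programming All Manifolds at Once

A network of wavenumber $q$ can strongly affect higher manifolds. For example, a network with $q=3$ is also active in manifold $5$. These effects are, however, real and symmetric, and by (4.1) they extend only upward in $k$. We can therefore cancel them one manifold at a time.

### A. Finitely many modes

We prove part (a) of the Theorem. Let $\Pi$ project onto $\mathcal V$, let $B$ be a bandwidth for $\mathcal V$, and set $v_0=0$. Put $\epsilon'=\epsilon/(2n\sqrt{\dim\mathcal V})$.

Suppose networks of wavenumbers $1,\dots,q-1$ have been chosen. Let $R_q$ be the Hamiltonian (3.4) that they produce in manifold $q$, kinetic term included. Define

$$Z=(F_q-R_q)\Pi,\qquad F=Z+Z^\dagger-\Pi Z.$$

Since $R_q$ is symmetric on $\mathcal V$, the operator $\Pi Z$ is self-adjoint. Hence $F$ is real, self-adjoint and of finite rank, with range in $\mathcal S$, and $F\Pi=Z$. Add the network that Proposition 2 supplies for this $F$, with tolerance $\epsilon'$.

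Each later network changes manifold $q$ by at most $\epsilon'$. After $n$ steps,

$$\|(H_k^{\rm eff}-F_k)\Pi\|\le n\epsilon'\qquad(k\le n).\tag{5.1}$$

All network data are now fixed, and we let $\delta$ become small.

Let $\psi\in\mathcal V$ be a unit eigenvector of $F_k$ with eigenvalue $\lambda$, and put $\omega=k+\delta^2\lambda$. Proposition 1 and (5.1) give

$$\|(A-\omega^2)\Psi\|\le2kn\epsilon'\delta^2+O(\delta^{5/2}).$$

For $s\ge0$ we have $|\sqrt s-\omega|\le|s-\omega^2|/\omega$. The spectral theorem therefore gives

$$\|U_k(t)\Psi-e^{-i\lambda t}\Psi\|\le\frac{|t|}{\delta^2}\,\|(\sqrt A-\omega)\Psi\|\le\big(2n\epsilon'+O(\delta^{1/2})\big)|t|.$$

Replacing $\Psi$ by $J_k\psi$ costs a further $O(\delta^{1/2})$. Expanding a general unit vector in an eigenbasis multiplies the bound by at most $\sqrt{\dim\mathcal V}$. This proves (1.3).

### B. Arbitrary self-adjoint operators

Necessity in part (b) was shown in Section I. For sufficiency, choose an orthonormal basis $\psi_1,\psi_2,\dots$ of $\mathcal H$ consisting of real functions in $\mathcal S$. Let $\Pi_d$ project onto its first $d$ elements.

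Fix $n$, and consider only $k\le n$, times $|t|\le n$ and the initial states $\psi_1,\dots,\psi_n$. We make three approximations.

1. Replace $H_k$ by the bounded real operator $H_k'=H_k\mathbf 1_{[-R,R]}(H_k)$. For large $R$, this changes the evolved states by at most $1/n$.
2. Replace $H_k'$ by $F_k=\Pi_dH_k'\Pi_d$. These operators are uniformly bounded and converge strongly to $H_k'$. Their exponentials thus converge strongly, uniformly for $|t|\le n$. For large $d\ge n$, the error is at most $1/n$.
3. Apply part (a) with $\mathcal V=\operatorname{ran}\Pi_d$ and $\epsilon=1/n^2$. Choose $\delta\le1/n$ so small that (1.3) is at most $2/n$ and $\|h\|_{C^n}\le1/n$.

As $n\to\infty$, the resulting resonators satisfy (1.2) for every $k$ and every basis vector. The operators in (1.2) are uniformly bounded, so the convergence extends to all of $\mathcal H$. ∎

## VI. Examples

### A. A position-dependent mass from three gratings

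Small networks already go beyond lens potentials. Take $q=k$, two generic directions $e_1,e_2$, equal real envelopes $v_1=v_2=u$, and $\Gamma_{12}=\mu>B+B'$. Inverting the $2\times2$ matrix in (4.2), the terms odd in $p$ cancel between $K_k$ and $\bar K_k$. This leaves

$$H_k^{\rm eff}=\frac{p^2}{2k}+Y_k-\frac{k^2\mu}{\pi^2}\,(e_1e_2^{\mathsf T}+e_2e_1^{\mathsf T})\;u(X)\,\frac1{\mu^2-(e_1\cdot p)(e_2\cdot p)}\,u(X).\tag{6.1}$$

For $|p|\ll\mu$, the last term is a polarization-dependent potential followed by a term proportional to $u\,(e_1\cdot p)(e_2\cdot p)\,u$. The latter is a position-dependent inverse-mass tensor, produced here in a single plane.

### B. Gauge fields and curved space

Conjugation exchanges the circular polarizations $|\pm\rangle=(1,\pm i)/\sqrt2$. For *any* self-adjoint operator $H_0$ on scalar $L^2(\mathbb R^2)$, the operator

$$H=H_0\otimes|+\rangle\langle+|\;+\;\bar H_0\otimes|-\rangle\langle-|$$

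is therefore real, and the Theorem realizes it. Light of polarization $+$ then evolves under $H_0$. The other polarization sees the reversed magnetic field, as in other reciprocal schemes for synthetic gauge fields [17].

This covers every quadratic Hamiltonian of Ref. [1], and every self-adjoint realization of its higher-order Hamiltonians. It also covers any self-adjoint realization of

$$H_0=\tfrac12\,g^{-1/4}(p_a-\mathcal A_a)\,g^{1/2}g^{ab}\,(p_b-\mathcal A_b)\,g^{-1/4}+\Phi,\qquad g=\det g_{ab},$$

with an arbitrary smooth metric $g_{ab}$, vector potential $\mathcal A$ and scalar potential $\Phi$. One resonator can thus simulate Landau levels in one manifold, the hyperbolic plane in the next, and an arbitrary hopping matrix in a third.

### C. Engineered loss

Let $G(t)$, $t\ge0$, be a strongly continuous contraction semigroup on $\mathcal H$ that is reciprocal, meaning $\bar G(t)=G(t)^\dagger$. Then there is a sequence of resonators for which $J_k^\dagger U_k(t)J_k\to G(t)$ weakly.

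To see this, we use Sz.-Nagy's theorem [18]: $G(t)$ is the compression of a strongly continuous unitary group $\hat U(t)$ on a space $\mathcal K\supset\mathcal H$ spanned by the vectors $\hat U(t)\psi$. By reciprocity, the rule $\hat U(t)\psi\mapsto\hat U(-t)\bar\psi$ conjugates inner products. It therefore extends complex conjugation to $\mathcal K$, and the generator of $\hat U$ is real.

For each $n$, identify $\mathcal K$ with $\mathcal H$ by a real unitary that fixes $\psi_1,\dots,\psi_n$. This gives a real Hamiltonian on $\mathcal H$ whose evolution has the same matrix elements as $G(t)$ between these vectors. The Theorem and a diagonal choice of resonators prove the claim.

## VII. Conclusion

We have solved the inverse problem of Floquet Hamiltonian engineering for a planar resonator with one shallowly patterned mirror. The realizable Hamiltonians are exactly the time-reversal-invariant ones, and they can be chosen independently in every longitudinal manifold. Equation (3.4) gives the Hamiltonian of a set of gratings, and Eq. (4.5) gives the gratings for a prescribed matrix.

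The result is asymptotic and concerns ideal mirrors. The constant $C_0$ in (1.3) depends on the target and on $\epsilon$. We have not estimated it, so the beam width needed for a large matrix may be impractical. An experiment would also need a finesse large compared with $\delta^{-2}$. Finally, the synthesis uses the TEM wave of conducting mirrors, and we have not treated dielectric coatings. Small networks such as (6.1) are the natural first test.
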